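\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mdr}{\operatorname{mdr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\TB}{\mathcal{T}\langle\cB\rangle}

\title[Non-free limits and critical arrangements]{Non-free limits of free line arrangements\\ and the defect of critical arrangements}
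\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA$ be a free arrangement of complex lines with exponents $a\le b$. If an arrangement $\cB$ with the same intersection lattice is not free, its minimal logarithmic derivation has a non-empty finite zero scheme $Z$. We show that, when $\cB$ is a limit of free arrangements with this lattice, $Z$ is supported on a curve of degree $a-\mdr(\cB)$. We also bound the length of the part of $Z$ that a curve can contain. For $2b\ge3a-2$ it follows that $Z$ cannot be reduced in such a limit, and that Terao's conjecture holds for $\cA$ if $\cA$ has a point of multiplicity at least $a-1$.

We also prove that the largest defect of a critical arrangement of $2s+3$ lines has order $s^2$, and we answer two questions of Anghel and Stan in the negative. Terao's conjecture itself is not settled here.
\end{abstract}

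\maketitle
\tableofcontents

%======================================================================
\section{Introduction}
%======================================================================

Consider $d$ distinct lines in $\PP^2=\PP^2_\CC$, forming an arrangement $\cB$ with equation $Q_\cB\in S=\CC[x,y,z]$. The derivations of $S$ that annihilate $Q_\cB$ form a graded module $D_0(\cB)$, whose initial degree is denoted by $\mdr(\cB)$. The associated sheaf $\TB$ is a vector bundle of rank $2$, and
\[
c_1(\TB)=1-d,\qquad c_2(\TB)=\sum_p(m_p-1)-(d-1),
\]
where $p$ runs over the intersection points and $m_p$ is the multiplicity of $p$. One calls $\cB$ \emph{free with exponents $(a,b)$} if $\TB\cong\cO(-a)\oplus\cO(-b)$; we always take $a\le b$. According to Terao's conjecture \cite{OT92}, the intersection lattice $L(\cB)$ decides whether $\cB$ is free.

Anghel and Stan proved the stronger statement that the generic splitting type of $\TB$ is combinatorial, first for $d\le16$ \cite{AS16} and later for $d\le20$ \cite{AS20}. Monteiro, S\'a Earp and Silva treated freeness for $d=17$ \cite{MSS}. The stronger statement fails for $d=21$, inside a connected family with constant lattice \cite{AAS}, and Tsujie has disproved Terao's conjecture over $\mathbb F_{121}$ \cite{Tsu}. Over $\CC$, for arbitrary $d$, the conjecture is known if $a\le9$ \cite{AS20}, if $b\ge2a-3$ \cite[Cor.~5.4]{Abe14}, and if some point has multiplicity at least $a$ \cite[Cor.~1.4]{Dim17}. The free realizations of a lattice form a Zariski open set \cite{Yuz93}; whether this set is also closed is unknown.

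We have not been able to prove or disprove either the conjecture or this closedness. Our first two theorems are partial results in the range $2b\ge3a-2$. When $2\mdr(\cB)<d-1$, the derivation of minimal degree is unique up to a scalar, and we write $Z(\cB)$ for its zero scheme as a section of $\TB(\mdr(\cB))$. We call $\cB$ a \emph{limit of free arrangements} if $\cB=\cB_0$ for a holomorphic family $(\cB_t)_{|t|<\varepsilon}$ with constant labelled lattice in which $\cB_t$ is free for all $t\ne0$.

\begin{theoremA}
Let $\cB$ be a limit of free arrangements with exponents $(a,b)$, and suppose that $\cB$ is not free. Then $e=\mdr(\cB)<a$, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z(\cB)$ has length $(a-e)(b-e)$ and is supported on a curve of degree $a-e$;
\item if $2b\ge3a-2$, then $Z(\cB)$ is neither reduced nor a subscheme of a line.
\end{enumerate}
\end{theoremA}

Thus, in this range, freeness can be lost in a family only at an arrangement whose minimal derivation has a degenerate zero. We do not know how to exclude that case. The next theorem has only combinatorial hypotheses and applies to all realizations.

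\begin{theoremB}
Let $\cA$ be free with exponents $(a,b)$, where $2b\ge3a-2$, and suppose that $\cA$ has a point of multiplicity at least $a-1$. Then every arrangement $\cB$ with $L(\cB)\cong L(\cA)$ is free.
\end{theoremB}

The new case is that of maximal multiplicity $m=a-1$. Dimca and Pokora show that a counterexample with $\mdr(\cB)=m$ has at most $3m+1$ lines \cite[Thm.~1.2]{DP}. For $m=a-1$, Theorem~B lowers this bound to $\frac52m+2$.

Following \cite{AS16}, an arrangement $\cB$ of $2s+3$ lines is \emph{critical} if $\mdr(\cB)=s$ and no line carries more than $s+1$ intersection points. Its \emph{defect} is $\nu=\len Z(\cB)$. Bounds for $\nu$ are central to \cite{AS16,AS20}. In \cite[\S9]{AS16} it is asked whether always $\nu\le s-3$, and whether every non-free critical arrangement arises by removing two invariant lines from a free arrangement with exponents $(s,s+4)$.

\begin{theoremC}
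For $s\ge3$ let $\nu_{\max}(s)$ be the largest defect of a critical arrangement of $2s+3$ lines.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have
\[
\frac34\Bigl\lfloor\frac{s-3}3\Bigr\rfloor^2\le\nu_{\max}(s)\le\frac{s(s-3)}4,
\]
and $\nu_{\max}(s)\ge(s-4)^2/9$ if $s\equiv1\pmod3$.
\item Both questions have a negative answer. The first fails for $29$ lines and the second for $21$ lines.
\item If $s\ge6$ and $Z(\cB)$ is a subscheme of a line, then $\nu\le s-3$ does hold.
\end{enumerate}
\end{theoremC}

\subsection*{Strategy}
\emph{Curves through the zero scheme (\S\ref{sec:curves}).} The main step is Proposition~\ref{prop:curve}, which bounds the part of $Z(\cB)$ lying on an irreducible curve. It rests on the residual lemma of \cite{AS16}. It also uses, for an arbitrary degree, two devices applied there to fifteen lines: Ziegler's multirestriction \cite{Zie89} and the count of tangencies. The estimate for the multirestriction is Abe's \cite{Abe13}, and we include its short proof.

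\emph{Limits (\S\ref{sec:limits}).} A free arrangement has a logarithmic section of degree $a$ without zeros. Its limit is a multiple of the minimal derivation of $\cB$ and has no isolated zero. Hence the multiplier vanishes at every point of $Z(\cB)$.

\emph{The defect (\S\ref{sec:defect}).} The upper bound extends to all $s$ the Bogomolov--Sommese argument given for $s=8$ in \cite[\S4]{AS20}. The lower bounds come from subarrangements of the monomial arrangements, a class studied by Marchesi and Vall\`es \cite{MV}.

\subsection*{Computer assistance}
None is used, and no proof depends on a computer-assisted result.

\subsection*{Conventions}
Arrangements are not pencils. A \emph{vertex} is a point on at least two lines, and $r_H$ is the number of vertices on $H$. We write $\alpha_H$ for an equation of $H$ and $E$ for the Euler derivation. A derivation has degree $e$ if its coefficients do.

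%======================================================================
\section{Preliminaries}\label{sec:prelim}
%======================================================================

\subsection{Unstable pairs}
A derivation $\theta\in D_0(\cB)_e$ is \emph{saturated} if the coefficients of $\theta\wedge E$ are coprime. We call $(\cB,\theta)$ an \emph{unstable pair of degree $e$} if $\theta$ is saturated and $d\ge2e+3$. Then $\theta$ defines a foliation of degree $e$ that leaves every line of $\cB$ invariant. Since $\cB$ is not a pencil, this foliation is not a pencil of lines, and $e\ge1$.

The section $\theta$ of $\TB(e)$ has a finite zero scheme $Z$ and gives an exact sequence
\[
0\to\cO(-e)\to\TB\to\mathcal I_Z(e+1-d)\to0.
\]
Consequently
\begin{equation}\label{eq:basic}
D_0(\cB)_k=S_{k-e}\,\theta\quad(k<d-1-e),\qquad \len Z=c_2(\TB)-e(d-1-e).
\end{equation}
In particular $\mdr(\cB)=e$ and $Z=Z(\cB)$.

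On an invariant line $\ell$, the derivation induces a non-zero twisted vector field $t_\ell\in H^0(\cO_\ell(e+1))$. It vanishes wherever another invariant line meets $\ell$. Therefore
\begin{equation}\label{eq:rH}
r_H\le e+1\quad(H\in\cB),\qquad m_p\le e+1\quad\text{for all }p.
\end{equation}
The second inequality follows from the first, applied to a line of $\cB$ that misses $p$. Thus an unstable pair with $d=2e+3$ is critical. Conversely, the minimal derivation of a critical arrangement is saturated \cite[Lemma~4.1]{AS16}.

\begin{lemma}\label{lem:counter}
Let $\cA$ be free with exponents $(a,b)$, and let $\cB$ be a non-free arrangement with $L(\cB)\cong L(\cA)$. Put $e=\mdr(\cB)$ and let $0\ne\theta\in D_0(\cB)_e$. Then $e\le a-1$, the pair $(\cB,\theta)$ is unstable, and $\len Z=(a-e)(b-e)$.
\end{lemma}

\begin{proof}
We have $d-1=a+b$ and $c_2(\TB)=ab$. Put $k=\min\{e,\lfloor(d-1)/2\rfloor\}$. By \cite[Prop.~2.2]{AS16} and its proof, $c_2(\TB)\ge k(d-1-k)$, with equality exactly when $\cB$ is free. Hence $k<a$, so $e=k\le a-1$ and $d\ge2e+3$.

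Every line of $\cA$ satisfies $r_H\le a+1$ or $r_H=b+1$ \cite[Cor.~1.2]{Abe14}. If $r_H\in\{a+1,b+1\}$ for some $H$, then $\cB$ is free by the division theorem \cite{Abe16}. So $r_H\le a$ for all $H$.

By \cite[Cor.~2.7]{AS16}, a line $H\in\cB$ whose equation divides $\theta\wedge E$ has $r_H\ge d-e$. Since $d-e>a$, there is no such line. Hence a non-constant common factor $h$ of the coefficients of $\theta\wedge E$ would be prime to $Q_\cB$. Dividing the twisted vector field on $\PP^2$ by $h$ would then give a non-zero logarithmic field of smaller degree. So $\theta$ is saturated, and \eqref{eq:basic} gives the length of $Z$.
\end{proof}

\subsection{Local frames and the residual curve}\label{ssec:frames}
We identify $\TB(1)$ with $T_{\PP^2}(-\log\cB)$. In affine coordinates centred at a point $p$, this bundle has the following frames \cite[\S4.2]{AS16}:
\begin{itemize}[leftmargin=*]
\item $\partial_x,\ \partial_y$, if $p$ lies on no line of $\cB$;
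\item $\partial_x,\ y\partial_y$, if $\{y=0\}$ is the only line through $p$;
\item $x\partial_x+y\partial_y,\ (\partial_yQ_p)\partial_x-(\partial_xQ_p)\partial_y$, if $p$ is a vertex and $Q_p$ is the product of the equations of the lines through it.
\end{itemize}
Let $X$ be the affine vector field of $\theta$. Its two coefficients in a logarithmic frame generate the ideal of $Z$ at $p$. The list shows that $X(p)=0$ for all $p\in Z$. It also shows that the linear part of $X$ is not invertible at a point of $Z$ lying on $\cB$.

The \emph{inflection polynomial} $F_\theta$ is the form of degree $3e$ given in an affine chart by $\det(X,\nabla_XX)$, where $\nabla$ is the standard flat connection. For an unstable pair, $F_\theta\ne0$ and $Q_\cB$ divides $F_\theta$ \cite[Prop.~4.2]{AS16}. We write
\[
F_\theta=Q_\cB R,\qquad \deg R=3e-d.
\]
The following identity is the computation behind the residual lemma \cite[Thm.~4.3]{AS16}.

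\begin{lemma}\label{lem:residual}
Let $X=u\xi+w\eta$ in a logarithmic frame $\xi,\eta$ at $p\in Z$, and put $I=(u,w)$. Then, for a local unit $\kappa$,
\[
\kappa R\equiv u\,X(w)-w\,X(u)\pmod{I^3}.
\]
In particular $R\in I^2$.
\end{lemma}

\begin{proof}
For an affine function $\alpha$ we have $(\nabla_YW)(\alpha)=Y(W(\alpha))$. So $\nabla_YW$ is logarithmic whenever $Y$ and $W$ are. Hence $\nabla_XX=\varphi\xi+\psi\eta$ with $\varphi\equiv X(u)$ and $\psi\equiv X(w)$ modulo $I^2$. Now $\det(X,\nabla_XX)=(u\psi-w\varphi)\det(\xi,\eta)$, and $\det(\xi,\eta)$ is a local equation of $\cB$. The last assertion holds because $X(u),X(w)\in I$.
\end{proof}

%======================================================================
\section{Curves through the zero scheme}\label{sec:curves}
%======================================================================

In this section $(\cB,\theta)$ is an unstable pair of degree $e$. For $p\in Z$, let $Z_p$ be the component of $Z$ at $p$ and $n_p$ its length.

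Let $C$ be an irreducible curve. We say that $p\in Z\cap C$ is \emph{carried} by $C$ if $n_p=1$, or if $C$ is smooth at $p$ and $Z_p$ is a subscheme of $C$. Let $q(C)$ be the sum of the $n_p$ over the points carried by $C$.

\begin{proposition}\label{prop:curve}
If $C$ is irreducible of degree $c$, then
\[
q(C)\le c\cdot\max\Bigl\{3e-d,\ \frac{e+c-1}2\Bigr\}.
\]
\end{proposition}

We use the following normal form. Let $p$ be a smooth point of $C$ that is carried by $C$, and let $u$ be a local equation of $C$. The ideal of $Z_p$ is $(u,w)$, where $w|_C$ has order $n_p$. Two minimal pairs of generators of this ideal differ by an invertible matrix. So there is a logarithmic frame with
\begin{equation}\label{eq:normal}
X=u\xi+w\eta.
\end{equation}

\begin{lemma}[invariant lines]\label{lem:line}
If $\ell$ is an invariant line, in $\cB$ or not, then $q(\ell)\le3e-d$.
\end{lemma}

\begin{proof}
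Let $P_1,\dots,P_r$ be the points where $\ell$ meets the lines of $\cB\setminus\{\ell\}$. Let $\mu_i$ be the number of these lines through $P_i$, and put $\mu=\sum\mu_i$. By \eqref{eq:rH}, either $\mu=d$ and all $\mu_i\le e+1$, or $\mu=d-1$ and all $\mu_i\le e$. In both cases
\begin{equation}\label{eq:balanced}
\mu-\mu_i\ge d-e-1>e.
\end{equation}

\emph{An upper bound for $r$.} The field $t_\ell$ vanishes at each $P_i$. At a point $p$ carried by $\ell$, \eqref{eq:normal} gives $X|_\ell=(w\eta)|_\ell$. So $t_\ell$ has order at least $n_p$ at $p$, and $\eta$ is tangent to $\ell$. If $p$ is one of the $P_i$, then $\eta$ is also tangent to a second line through $p$. It therefore vanishes at $p$ as an ordinary vector field, and the order of $t_\ell$ is at least $n_p+1$. Hence
\begin{equation}\label{eq:upper}
r+q(\ell)\le e+1.
\end{equation}

\emph{A lower bound for $r$.} Take $\ell=\{z=0\}$, and subtract a multiple of $E$ from $\theta$ to obtain a logarithmic derivation $\theta'$ with $\theta'(z)=0$. Its restriction $\bar\theta=U\partial_x+V\partial_y$ to $z=0$ is non-zero, because $\theta$ is saturated.

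The $\mu_i$ lines through $P_i$ have equations $\beta_i-\lambda z$, with a fixed linear form $\beta_i(x,y)$ and distinct constants $\lambda$. Each of these equations divides $\theta'(\beta_i-\lambda z)=\theta'(\beta_i)$. Thus $\beta_i^{\mu_i}$ divides $\bar\theta(\beta_i)=\beta_i(U,V)$. It follows that $\beta_i^{\mu_i-1}$ divides the Jacobian $J=U_xV_y-U_yV_x$, a form of degree $2e-2$.

Suppose that $J=0$. Since $U$ and $V$ are binary forms of the same positive degree, they are linearly dependent, and $\bar\theta=W\partial$ for a constant derivation $\partial\ne0$. At most one $\beta_i$ is annihilated by $\partial$, and $\beta_i^{\mu_i}$ divides $W$ for every other $i$. As $\deg W=e$, this contradicts \eqref{eq:balanced}.

So $J\ne0$ and $\mu-r\le2e-2$. This gives $r\ge d-2e+1$, and \eqref{eq:upper} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
\emph{Case 1: $C$ is not a component of $R$.} By Lemma~\ref{lem:residual}, $R$ lies in the square of the ideal of $Z$. So the intersection multiplicity of $C$ and $R$ at a carried point $p$ is at least $2n_p$. B\'ezout's theorem gives $2q(C)\le c(3e-d)$.

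\emph{Case 2: $C$ is an invariant component of $R$.} Near a general point, $C$ is a trajectory of $X$ along which $\det(X,\nabla_XX)=0$. Hence $C$ is a line, and Lemma~\ref{lem:line} applies.

\emph{Case 3: $C$ is a non-invariant component of $R$.} Let $G$ be an equation of $C$. The form $\theta(G)$ has degree $e+c-1$ and is not divisible by $G$. Locally, its restriction to $C$ is a unit times $X(u)|_C$, where $u$ is a local equation of $C$. We claim that it meets $C$ with multiplicity at least $2n_p$ at every carried point $p$.

If $C$ is singular at $p$, then $n_p=1$, and the claim holds because $X(p)=0$. If $C$ is smooth at $p$, use the frame \eqref{eq:normal}. Since $R$ vanishes on $C$, Lemma~\ref{lem:residual} gives $wX(u)\in(w^3)$ in the discrete valuation ring $\cO_{C,p}$. Thus $X(u)|_C\in(w^2)$, which proves the claim. B\'ezout's theorem now gives $2q(C)\le c(e+c-1)$.
\end{proof}

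%======================================================================
\section{Limits of free arrangements and the proofs of Theorems A and B}\label{sec:limits}
%======================================================================

Throughout this section $\cB$ is not free and has the lattice of a free arrangement with exponents $(a,b)$. We take $e$, $\theta$ and $Z$ as in Lemma~\ref{lem:counter} and put $j=a-e\ge1$. Thus $\len Z=j(b-e)>0$.

\begin{lemma}\label{lem:numerical}
Suppose that some irreducible curve $C$ of degree $c\le j$ satisfies $q(C)\ge c(b-e)$. Then $2b\le3a-3$. In particular this inequality holds if $Z$ is a subscheme of a line.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:curve}, either $b-e\le3e-d$ or $2(b-e)\le e+j-1$. Since $d=a+b+1$ and $e=a-j$, the first inequality reads $2b\le3a-4j-1$ and the second reads $2b\le3a-2j-1$. Both imply $2b\le3a-3$. A line $\ell$ that contains $Z$ as a subscheme has $q(\ell)=j(b-e)\ge b-e$.
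\end{proof}

\begin{proposition}\label{prop:limit}
If $\cB$ is a limit of free arrangements, then a non-zero form of degree $j$ vanishes at every point of $Z$.
\end{proposition}

\begin{proof}
Let $(\cB_t)$ be the family, with equations $Q_t$. The exponents of $\cB_t$ are $(a,b)$ for $t\ne0$, since they are determined by the Chern classes.

For derivations $\psi$ of degree $a$, the condition $\psi(Q_t)=0$ is a linear system whose coefficients are holomorphic in $t$. It has a non-zero solution for each $t\ne0$, hence a non-zero solution over $\CC\{t\}$. After dividing by a power of $t$, we obtain a holomorphic family $\psi_t\in D_0(\cB_t)_a$ with $\psi_0\ne0$.

For small $t\ne0$, $\psi_t$ is a non-zero section of $\cO\oplus\cO(a-b)$. Such a section has no zeros, both when $a<b$ and when $a=b$. On the other hand $a<d-1-e$, so \eqref{eq:basic} gives $\psi_0=f\theta$ with $0\ne f\in S_j$.

Let $p\in Z$. If $p$ is a vertex, the lines through it remain concurrent for small $t$, because the lattice is constant. In all cases, the lines that miss $p$ stay away from a fixed neighbourhood of $p$. The frames of \S\ref{ssec:frames} therefore extend to logarithmic frames $\xi_t,\eta_t$ for $\cB_t$ on this neighbourhood, holomorphic in $t$.

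Write the affine field of $\psi_t$ as $u_t\xi_t+w_t\eta_t$. By Cramer's rule, each coefficient is the quotient of a holomorphic function vanishing on the reduced surface $\{Q_t=0\}$ by a local equation of that surface. So $u_t$ and $w_t$ are holomorphic in the point and in $t$.

If $f(p)\ne0$, then $p$ is an isolated zero of the holomorphic map $(u_0,w_0)$ from a domain of $\CC^2$ to $\CC^2$. Its local degree is positive, so $(u_t,w_t)$ has a zero near $p$ for all small $t$. This is impossible, because $\psi_t$ has no zeros for $t\ne0$. Hence $f(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The inequality $e<a$ and part (a) follow from Lemma~\ref{lem:counter} and Proposition~\ref{prop:limit}.

Assume $2b\ge3a-2$. By Lemma~\ref{lem:numerical}, $Z$ is not a subscheme of a line. Suppose that $Z$ is reduced. Its $j(b-e)$ points lie on irreducible curves whose degrees add up to at most $j$. So one of these curves, of degree $c\le j$, contains at least $c(b-e)$ of the points, and it carries all those that it contains. Lemma~\ref{lem:numerical} again gives a contradiction.
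\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\cB$ is not free. Let $P=(0{:}0{:}1)$ be a point of $\cB$ of multiplicity $m\ge a-1$. The derivation
\[
\delta=\Bigl(\prod_{H\not\ni P}\alpha_H\Bigr)\partial_z
\]
is logarithmic of degree $d-m$. Its exterior product with $\theta$ is a section $h$ of
\[
(\det\TB)(e+d-m)=\cO(e+1-m),
\]
and $h$ vanishes on the scheme $Z$. We have $h\ne0$, since the foliation of $\theta$ is not the pencil of lines through $P$. Also $\deg h\le a-m\le1$. As $Z\ne\varnothing$, the form $h$ is linear. So $Z$ is a subscheme of a line, and Lemma~\ref{lem:numerical} contradicts $2b\ge3a-2$.
\end{proof}

%======================================================================
\section{The defect and the proof of Theorem C}\label{sec:defect}
%======================================================================

\subsection{An upper bound}
We use the Bogomolov--Sommese vanishing theorem \cite[Cor.~6.9]{EV92} in the following form. If $\Delta$ is a simple normal crossing divisor on a smooth projective surface $Y$, then no big line bundle admits a non-zero map to $\Omega^1_Y(\log\Delta)$.

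\begin{proposition}\label{prop:upper}
Every unstable pair of degree $e$ satisfies $4\len Z\le e(3e-d)$.
\end{proposition}

\begin{proof}
Let $Y$ be the blow-up of $\PP^2$ at all vertices, with exceptional curves $E_p$ and pulled-back line class $L$. Let $\Delta$ be the reduced total transform of $\cB$.

Exterior product with $\theta$ is a non-zero map $T_{\PP^2}(-\log\cB)\to\cO(e+2-d)$. Dually, it is a non-zero map $\cO(d-e-2)\to\Omega^1_{\PP^2}(\log\cB)$. At a vertex $p$, the frame dual to the one in \S\ref{ssec:frames} is, up to constants,
\[
\frac{dQ_p}{Q_p},\qquad\frac{x\,dy-y\,dx}{Q_p}.
\]
The first form pulls back to a section of $\Omega^1_Y(\log\Delta)$. In the chart $y=xv$ the second becomes $x^{2-m_p}\,dv/Q_p(1,v)$, and the other chart is symmetric. So we obtain a non-zero map $\cO_Y(M)\to\Omega^1_Y(\log\Delta)$, where
\[
M=(d-e-2)L-\sum_p(m_p-2)E_p.
\]
Since $M\cdot L>0$, the inequality $M^2>0$ would make $M$ big, by Riemann--Roch. Hence $(d-e-2)^2\le\sum_p(m_p-2)^2$.

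Now $(m-2)^2=m(m-1)+m-4(m-1)$. Counting pairs of lines and using \eqref{eq:rH} and \eqref{eq:basic}, we have
\begin{gather*}
\sum_pm_p(m_p-1)=d(d-1),\qquad\sum_pm_p=\sum_Hr_H\le d(e+1),\\
\sum_p(m_p-1)=\len Z+e(d-1-e)+d-1.
\end{gather*}
Therefore
\[
4\len Z\le d(d+e)-(d-e-2)^2-4e(d-1-e)-4(d-1)=e(3e-d).\qedhere
\]
\end{proof}

\subsection{Subarrangements of the monomial arrangement}
For $n\ge2$ let $\boldsymbol\mu_n$ be the group of $n$-th roots of unity. Let $\cM_n$ consist of the three coordinate lines and the $3n$ lines
\[
y=ux,\qquad z=vy,\qquad x=wz\qquad(u,v,w\in\boldsymbol\mu_n).
\]
Its vertices are the three coordinate points, the $n^2$ triple points indexed by the solutions of $uvw=1$, and $3n$ double points on the coordinate lines.

The derivation $x^{n+1}\partial_x+y^{n+1}\partial_y+z^{n+1}\partial_z$ has degree $e=n+1$ and is tangent to $\cM_n$. Its exterior product with $E$ has the coefficients $xy(x^n-y^n)$, $yz(y^n-z^n)$ and $zx(z^n-x^n)$, which are coprime. Its foliation has $e^2+e+1=n^2+3n+3$ singular points, counted with multiplicity. These are therefore exactly the vertices of $\cM_n$, and the linear part is invertible at each of them. Every invariant line divides the inflection polynomial, which is non-zero of degree $3e=|\cM_n|$. So there are no invariant lines outside $\cM_n$.

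\begin{lemma}\label{lem:monomial}
Let $\cB\subseteq\cM_n$ have at least $2n+5$ lines. Then $\mdr(\cB)=n+1$, and $Z(\cB)$ is the reduced set of those vertices of $\cM_n$ that lie on no line of $\cB$. If exactly $n-2$ lines have been removed, then $\cB$ is critical with $s=n+1$.
\end{lemma}

\begin{proof}
The component in $D_0(\cB)$ of the derivation above makes $\cB$ an unstable pair. So the first and last assertions follow from \eqref{eq:basic} and \eqref{eq:rH}. Away from $\cB$, the scheme $Z$ is the singular scheme of the foliation, which is reduced. No point of $Z$ lies on $\cB$, since by \S\ref{ssec:frames} it would be a singular point with non-invertible linear part.
\end{proof}

\begin{proof}[Proof of Theorem C]
(a) The upper bound is Proposition~\ref{prop:upper} with $e=s$ and $d=2s+3$.

For the lower bounds put $n=s-1$. Choose $U,V,W\subseteq\boldsymbol\mu_n$ with $|U|+|V|+|W|=n-2$, and remove the corresponding lines from the three pencils. By Lemma~\ref{lem:monomial} the result is critical, and its defect is the number of solutions of $uvw=1$ in $U\times V\times W$.

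Let $k=\lfloor(n-2)/3\rfloor$, let $\zeta$ generate $\boldsymbol\mu_n$, and take $U=V=\{\zeta^i:0\le i<k\}$. If $k\ge1$, the products $uv$ take $2k-1$ distinct values, with multiplicities $1,1,2,2,\dots,k-1,k-1,k$. Let $W$ have $n-2-2k\ge k$ elements, among them the inverses of the $k$ most frequent products. The defect is then at least $k^2-\lfloor k^2/4\rfloor\ge\frac34k^2$.

If $n=3h$, take instead $U=V=\boldsymbol\mu_h\setminus\{1\}$ and $W=\boldsymbol\mu_h$. The defect is $(h-1)^2=(s-4)^2/9$.

(b) Remove from $\cM_{12}$ the ten lines
\[
z(x^3-y^3)(y^3-z^3)(z^3-x^3)=0.
\]
This leaves a critical arrangement of $29$ lines with $s=13$. It misses nine triple points of $\cM_{12}$ and three double points on $z=0$. So $\nu=12>s-3$.

Next remove from $\cM_8$ the six lines
\[
xyz(x-y)(y-z)(z+x)=0.
\]
This leaves a critical arrangement $\cB$ of $21$ lines with $s=9$ and
\[
Z(\cB)=\{(1{:}1{:}0),\ (0{:}1{:}1),\ (-1{:}0{:}1)\}.
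\]
In particular $\cB$ is not free. Suppose that adding two invariant lines gave a free arrangement with exponents $(9,13)$. The derivation of degree $9$ would have no zeros as a logarithmic section for the larger arrangement. So the two lines would cover $Z(\cB)$. But they belong to $\cM_8$, and no line of $\cM_8$ contains two of the three points.

(c) Proposition~\ref{prop:curve} with $c=1$ gives $\nu\le\max\{s-3,\,s/2\}$, and this equals $s-3$ for $s\ge6$.
\end{proof}

%======================================================================
\section{Remarks and questions}
%======================================================================

\begin{remark}[the ratio $3/2$]
The proof of Lemma~\ref{lem:numerical} uses only that $(\cB,\theta)$ is an unstable pair with $d-1=a+b$, $c_2(\TB)=ab$ and $e<a$. Under these hypotheses the inequality is optimal up to an additive constant.

Indeed, let $q\ge1$, and remove from $\cM_{2q+2}$ the line $z=0$ and $q$ of the lines $y=ux$. Then $e=2q+3$ and $d=5q+8$. By Lemma~\ref{lem:monomial}, $Z$ consists of $q$ reduced points on $z=0$. By \eqref{eq:basic}, $c_2(\TB)=ab$ with $a=2q+4$ and $b=3q+3$, so that $2b=3a-6$. This non-free arrangement has a point of multiplicity $a-1$ and at most $a$ vertices on each line. To lower the ratio $3/2$ in Theorem~B, one must therefore use more of the lattice than these numerical data.
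\end{remark}

\begin{question}
Can a non-free limit of free arrangements have a non-reduced zero scheme? By Theorem~A, a negative answer would show that the free locus is closed in the realization space whenever $2b\ge3a-2$.
\end{question}

\begin{question}
By Theorem~C, $\limsup_{s\to\infty}\nu_{\max}(s)/s^2$ lies between $1/9$ and $1/4$. Is it equal to $1/9$?
\end{question}

\begin{thebibliography}{Abe16}

\bibitem[Abe13]{Abe13}
T.~Abe, \emph{Chambers of $2$-affine arrangements and freeness of $3$-arrangements}, J.\ Algebraic Combin.\ \textbf{38} (2013), 65--78.

\bibitem[Abe14]{Abe14}
T.~Abe, \emph{Roots of characteristic polynomials and intersection points of line arrangements}, J.\ Singul.\ \textbf{8} (2014), 100--116.

\bibitem[Abe16]{Abe16}
T.~Abe, \emph{Divisionally free arrangements of hyperplanes}, Invent.\ Math.\ \textbf{204} (2016), 317--346.

\bibitem[AAS]{AAS}
C.~Anghel, C.~Anghel, R.~Stan, \emph{Counterexamples to the generalized Terao conjecture for $21$ lines}, arXiv:2612.11666.

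\bibitem[ASa]{AS16}
C.~Anghel, R.~Stan, \emph{The generic splitting type of the logarithmic bundle of an arrangement of at most sixteen lines is combinatorial}, arXiv:2610.31556.

\bibitem[ASb]{AS20}
C.~Anghel, R.~Stan, \emph{The generic splitting type and Terao's conjecture for arrangements of at most twenty lines}, arXiv:2612.47159.

\bibitem[Dim17]{Dim17}
A.~Dimca, \emph{Curve arrangements, pencils, and Jacobian syzygies}, Michigan Math.\ J.\ \textbf{66} (2017), 347--365.

\bibitem[DP]{DP}
A.~Dimca, P.~Pokora, \emph{On a generalized Terao Conjecture for line arrangements}, arXiv:2609.33584.

\bibitem[EV92]{EV92}
H.~Esnault, E.~Viehweg, \emph{Lectures on Vanishing Theorems}, DMV Seminar \textbf{20}, Birkh\"auser, Basel, 1992.

\bibitem[MV]{MV}
S.~Marchesi, J.~Vall\`es, \emph{Triangular arrangements on the projective plane}, \'Epijournal G\'eom.\ Alg\'ebrique \textbf{7} (2023).

\bibitem[MSS]{MSS}
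F.~Monteiro, H.~N.~S\'a Earp, T.~S.~R.~Silva, \emph{Foliations, free cores, and Terao's conjecture for seventeen lines}, arXiv:2611.14689.

\bibitem[OT92]{OT92}
P.~Orlik, H.~Terao, \emph{Arrangements of Hyperplanes}, Grundlehren Math.\ Wiss.\ \textbf{300}, Springer, Berlin, 1992.

\bibitem[Tsu]{Tsu}
S.~Tsujie, \emph{A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb F_{121}$}, arXiv:2611.35004.

\bibitem[Yuz93]{Yuz93}
S.~Yuzvinsky, \emph{Free and locally free arrangements with a given intersection lattice}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{118} (1993), 745--752.

\bibitem[Zie89]{Zie89}
G.~M.~Ziegler, \emph{Multiarrangements of hyperplanes and their freeness}, Contemp.\ Math.\ \textbf{90} (1989), 345--359.

\end{thebibliography}
\end{document}
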